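\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\let\on=\operatorname
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}
\def\Vol{\on{Vol}}
\def\vol{\on{vol}}
\def\Len{\on{Len}}
\def\Sw{\on{Sw}}
\def\dist{\on{dist}}
\def\cL{\mathcal L}

\begin{document}
\title[Sharp conditions for geodesic distance]
{Sharp conditions for non-vanishing geodesic distance of almost local
metrics on shape space of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves a converse to the theorem on geodesic distance in
[M.~Bauer, P.~Harms, and P.~W.~Michor, \emph{SIAM J. Imaging Sci.}, 5 (2012),
pp.~244--310]. An almost local metric on hypersurfaces in $\R^n$ is an
$L^2$-metric with a weight $\Phi(v,\mu)$, where $v$ is the total volume and
$\mu$ the mean curvature. Its distance was known to separate embedded shapes if
$\Phi\ge c(1+\mu^2)$ or $\Phi\ge cv$. We consider weights that are even in $\mu$
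and change by a bounded factor when $v$ ranges over a compact interval.
For $n\ge4$ these two conditions, suitably localized in $v$, are also necessary:
if both fail, the distance vanishes identically. The same holds for $n=3$ if
$\Phi$ grows at most quadratically in $\mu$. For plane curves there is a third
sufficient condition, $\Phi\ge c(1+|\mu|)$, which completes the list for weights
bounded away from zero. In particular, the weight $1+|\mu|^p$ separates shapes
exactly when $p\ge\min(n-1,2)$.
\end{abstract}

\maketitle

\section*{Contents}
\noindent
1 Introduction\\
2 Shape space and notation\\
3 Lower bounds for geodesic distance\\
4 Corrugations\\
5 Thin sheets\\
6 Upper bounds for geodesic distance\\
7 Special cases

\section{Introduction}

A Riemannian metric on a space of shapes can be used to compare shapes only if
different shapes have positive distance. In infinite dimensions this is not
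automatic. The aim of this paper is to decide which almost local metrics have
this property.

\subsection{Reading suggestions}
The main result is Theorem~\ref{main}. A reader interested in particular weights
can go from section~\ref{notation} directly to that theorem and to the examples
in section~\ref{special}. Section~\ref{lower} proves the positive half.
Sections \ref{corrugations}--\ref{upper} construct the short paths.

\subsection{Where this paper comes from}
Michor and Mumford discovered that the $L^2$-metric has vanishing geodesic
distance on plane curves \cite{MM06} and on submanifolds in general \cite{MM05}.
They also showed that the weight $1+A\mu^2$ repairs this. Weights depending on the
length of a curve were proposed by Yezzi and Mennucci \cite{YM} and by Shah
\cite{Shah}. The two kinds of weight were combined in \cite{MM07} for curves, and
by Bauer, Harms, and Michor \cite{BHM} for hypersurfaces $f:M\to\R^n$:
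$$G^\Phi_f(h,k)=\int_M\Phi\big(\Vol(f),\on{Tr}(L)\big)\,\bar g(h,k)\vol(f^*\bar g).$$
By \cite[Theorem 8.7]{BHM}, the distance separates embedded shapes if
$\Phi(v,\mu)\ge C_1+C_2\mu^2$ or $\Phi(v,\mu)\ge Cv$ with positive constants.
See \cite{BHM2,BHM3} for related metrics and \cite{BBM} for a survey.

In the opposite direction, Shah \cite{Shah} bounded the distance of plane curves
from above by the area swept out, for $\Phi=v$ and $\Phi=e^{Av}$. We know of no
earlier vanishing theorem for weights that are unbounded in the curvature.

\subsection{Contributions of this work}
For the admissible weights of section~\ref{admissible}, consider the following
conditions, each required for some $c>0$:
\begin{align}
\Phi(1,\mu)&\ge c(1+\mu^2)&&\text{for all }\mu,\tag{I}\label{I}\\
\Phi(v,\mu)&\ge cv&&\text{for all }v\ge1\text{ and all }\mu,\tag{II}\label{II}\\
n=2\text{ and }\Phi(v,\mu)&\ge c(1+|\mu|)&&\text{for all }v\ge1\text{ and all }\mu.
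\tag{III}\label{III}
\end{align}
Each of them implies that the distance separates embedded shapes. The first two
are localized forms of the conditions in \cite{BHM}. The third lowers the
curvature exponent for curves from $2$ to $1$.

The main contribution is the converse: if none of the conditions holds, then any
two shapes that can be joined by a path have distance zero. For $n\ge4$ this is
proved for every admissible weight. For $n=2$ it needs a side condition, which
cannot be omitted and which is automatic for weights independent of $v$.
For $n=3$ it is proved except for certain weights with
$$\liminf_{\mu\to\infty}\Phi(1,\mu)/\mu^2=0,\qquad
\limsup_{\mu\to\infty}\Phi(1,\mu)/\mu^2=\infty.$$
These remain undecided. Separation of non-embedded shapes is not studied here.

\subsection{The method}
We fold a piece of the hypersurface into many layers. If $N$ layers perform one
$N$-th of a deformation each, all at the same time, its length is divided by
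$\sqrt N$. The gain from enlarging the moving area also drives the zigzags of
\cite{MM05,MM06,Shah} and the multiple interfaces in the Allen--Cahn action
\cite{KORV}. The difficulty is to put the layers in place, since their edges are
strongly curved. Moving an edge of radius $r$ straight ahead has squared length of
order $r\,\Phi(v,1/r)$, which is small only for sublinear weights. The
constructions of section~\ref{sheets} replace this by $r^2\Phi(v,1/r)$ when
$n\ge4$, and they reach the same threshold when $n=3$.

Three further ideas are borrowed. Lemma~\ref{corr} is an instance of convex
integration \cite{Gromov}. Section~\ref{sheets} uses Whitehead's elementary
expansions \cite{Wh}. Lemma~\ref{distfun} uses the embedding of shapes into $L^2$
by a decreasing function of the distance function. This is due to Duci and
Mennucci \cite{DM}, who obtain from it a weight affine in the curvature for convex
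plane sets.

\section{Shape space and notation}\label{notation}

\subsection{Paths and geodesic distance}
Let $M$ be a closed connected oriented manifold of dimension $m=n-1\ge1$. The
quotients of the spaces of embeddings and of immersions $M\to\R^n$ by
$\on{Diff}(M)$ are denoted by $B_e$ and $B_i$. For a piecewise smooth path $f$ of
immersions we write $g=f^*\bar g$ for the pullback of the Euclidean metric, $\nu$
for the unit normal, $L$ for the Weingarten mapping, $H=\on{Tr}(L)$ for the mean
curvature, and $a=\bar g(f_t,\nu)$ for the normal velocity. With
$\Vol(f)=\int_M\vol(g)$, the length in shape space and the area swept out are
\begin{align*}
\Len(f)&=\int_0^1\Big(\int_M\Phi(\Vol(f),H)\,a^2\vol(g)\Big)^{1/2}dt,\\
\Sw(f)&=\int_0^1\!\!\int_M|a|\vol(g)\,dt.
\end{align*}
The distance $\dist$ of two shapes is the infimum of $\Len$ over the paths joining
them. Our lower bounds hold for all paths of immersions, and our constructions
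turn embeddings into embeddings. So $\dist$ may be read as the distance of either
$B_e$ or $B_i$.

\subsection{Admissible weights}\label{admissible}
A continuous function $\Phi:(0,\infty)\times\R\to(0,\infty)$ is \emph{admissible}
if it is even in $\mu$ and if for each compact interval $I\subset(0,\infty)$ there
is a constant $C_I$ with
$$C_I^{-1}\Phi(1,\mu)\le\Phi(v,\mu)\le C_I\Phi(1,\mu)\qquad(v\in I,\ \mu\in\R).$$
Evenness says that the metric does not depend on the orientation. The second
requirement holds for every finite sum $\sum A_i(v)B_i(\mu)$ of continuous
functions $A_i>0$, $B_i\ge0$. All examples of \cite[section 10]{BHM} are
admissible. \emph{From now on $\Phi$ is admissible.} Then \eqref{I} fails if and
only if
\begin{equation}\label{sub}
\liminf_{\lambda\to\infty}\lambda^{-2}\max_{v\in I}\Phi(v,\lambda)=0
\quad\text{for every compact interval }I\subset(0,\infty).
\end{equation}

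\subsection{Soft weights}\label{soft}
Put $\omega_1(\lambda)=\sqrt\lambda$, $\omega_2(\lambda)=\log\lambda$, and
$\omega_m(\lambda)=1$ for $m\ge3$. We call $\Phi$ \emph{soft} if \eqref{I} fails
and one of the following holds:
\begin{itemize}
\item[(a)] $\liminf_{\lambda\to\infty}\Phi(1,\lambda)\,\omega_m(\lambda)^2/\lambda^2=0$.
\item[(b)] $m=2$ and $\Phi(1,\lambda)=O(\lambda^2)$ as $\lambda\to\infty$.
\item[(c)] $m=1$ and $\Phi(v_j,\lambda_j)/\lambda_j\to0$ for some
$v_j\to\infty$, $\lambda_j\to\infty$.
\end{itemize}
For $m\ge3$, softness simply means that \eqref{I} fails.

\section{Lower bounds for geodesic distance}\label{lower}

For an immersion $f$ let $E(f)$ be the set of points off $f(M)$ with odd winding
number. Lebesgue measure is denoted by $|\cdot|$. The first lemma collects known
estimates; see \cite{MM05,MM06} and \cite[section 8]{BHM}.

\subsection{Lemma (area swept out and volume)}\label{swept}
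{\em Every path satisfies $\Sw(f)\ge|E(f(0))\,\triangle\,E(f(1))|$.
If $\Phi\ge cv$ for the volumes $v$ along the path, then
$\Len(f)\ge\sqrt c\,\Sw(f)$. If $\Phi\ge c\mu^2$ for these volumes, then
$$\Len(f)\ge2\sqrt c\,\big|\sqrt{\Vol(f(1))}-\sqrt{\Vol(f(0))}\big|.$$}

{\em Proof}. A point whose winding number changes lies in $f([0,1]\times M)$. This
set has measure at most $\Sw(f)$ by the area formula. The other claims follow from
the Cauchy--Schwarz inequality and $\p_t\Vol(f)=-\int_MHa\vol(g)$. \qed

\subsection{Lemma (distance function of a plane curve)}\label{distfun}
{\em For a nonempty compact set $F\subset\R^2$ put $\rho_F(q)=(1-d(q,F))_+$, where
$d$ is Euclidean distance. If $n=2$ and $\Phi\ge c(1+|\mu|)$ for the volumes along
a path $f$, then
$$\big\|\rho_{f(1,M)}-\rho_{f(0,M)}\big\|_{L^2(\R^2)}\le\sqrt{2/c}\,\Len(f).$$}

{\em Proof}. The function $\rho(t,q)=\rho_{f(t,M)}(q)$ is Lipschitz, and
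$\{\rho=1\}$ is a null set. Consider a point where $\p_t\rho$ exists. If $\rho=0$
there, then $\p_t\rho=0$. If $0<\rho<1$, let $f(t,x)$ be a nearest point to $q$,
so that $q=f(t,x)+s\nu(t,x)$ with $|s|<1$. We have
$\rho(t',q)\ge1-|q-f(t',x)|$ with equality at $t'=t$. Hence
$|\p_t\rho|=|a(t,x)|$. The area formula for $(x,s)\mapsto f+s\nu$ gives, for almost
every $t$,
$$\int_{\R^2}|\p_t\rho|^2dq\le\int_M\int_{-1}^1a^2|1-sH|\,ds\vol(g)
\le2\int_M(1+|H|)a^2\vol(g).$$
Take square roots and integrate in $t$. \qed

\subsection{Theorem (non-vanishing geodesic distance)}\label{positive}
{\em If \eqref{I}, \eqref{II}, or \eqref{III} holds, then any two different
embedded shapes $F_0,F_1$ have positive distance.}

{\em Proof}. The enclosed domains $E_0,E_1$ satisfy $|E_0\triangle E_1|>0$. Let
$v_0=\Vol(F_0)$ and let $f$ be a path from $F_0$ to $F_1$. We bound $\Len(f)$ from
below independently of $f$.

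Assume \eqref{I}. On $I=[v_0/2,2v_0]$ we have $\Phi\ge c(v+\mu^2)$ for some $c>0$.
If the volume stays in $I$, then $\Len(f)\ge\sqrt c\,|E_0\triangle E_1|$.
Otherwise apply the last estimate of Lemma~\ref{swept} up to the first time at
which the volume reaches $\p I$.

Assume \eqref{II}. Choose $0<v_1<v_0$ with $v_1\on{diam}(E_0)\le|E_0|/2$. By
admissibility, $\Phi\ge cv$ for $v\ge v_1$ with some $c>0$. If the volume stays
above $v_1$, we conclude as before. Otherwise let $t$ be the first time at which
it equals $v_1$. Every vertical line that meets $E(f(t))$ meets $f(t,M)$, so
$|E(f(t))\cap E_0|\le v_1\on{diam}(E_0)$. Lemma~\ref{swept} on $[0,t]$ gives
$\Len(f)\ge\sqrt c\,|E_0|/2$.

Assume \eqref{III}. The continuous function
$q\mapsto\|\rho_{F_0}-\rho_{\{q\}}\|_{L^2}$ is positive, and it is constant for
large $|q|$. So its infimum $\delta$ is positive. Choose $0<v_1<v_0$ so small that
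$\|\rho_F-\rho_{\{q\}}\|_{L^2}\le\delta/2$ whenever $F$ is a curve of length $v_1$
through $q$. For $v\ge v_1$ we have $\Phi\ge c(1+|\mu|)$ with some $c>0$. Apply
Lemma~\ref{distfun} up to the first time at which the length equals $v_1$, or to
the whole path if there is no such time. This gives
$\sqrt{2/c}\,\Len(f)\ge\min\{\delta/2,\|\rho_{F_0}-\rho_{F_1}\|_{L^2}\}$. \qed

\section{Corrugations}\label{corrugations}

The mean curvature of a path can be made to oscillate with almost no change of
velocity or volume. This allows us to use only those values of $\mu$ at which
$\Phi$ is small.

\subsection{Lemma (oscillating mean curvature)}\label{corr}
{\em Let $f$ be a smooth path and $G$ a continuous function on
$[0,1]\times M\times\R$. Let $\Theta$ be a bounded measurable function on
$[0,1]\times M\times\R/\Z$ with $\int_0^1\Theta(t,x,\theta)\,d\theta=H(t,x)$. Then
there are smooth paths $f_k$ with the same endpoints as $f$ and with uniformly
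bounded mean curvatures $H_k$, such that $f_k\to f$ in $C^1([0,1]\times M)$ and
$$\int_0^1\!\!\int_MG(t,x,H_k)\vol(g)\,dt\longrightarrow
\int_0^1\!\!\int_M\int_0^1G(t,x,\Theta)\,d\theta\vol(g)\,dt.$$}

By $C^1$-convergence, $f_k$ is a path of embeddings for large $k$ if $f$ is, and
the normal velocities and volume densities converge uniformly.

{\em Proof}. Fix a Morse function $\alpha$ on $M$. Suppose first that $\Theta-H$
is smooth and vanishes for $t$ near $0,1$ and for $x$ near the critical points of
$\alpha$. Let $W$ be the periodic solution of
$W_{\theta\theta}=(\Theta-H)/|d\alpha|_g^2$ with mean zero, and set
$$f_k(t,x)=f(t,x)+k^{-2}\,W(t,x,k\alpha(x))\,\nu(t,x).$$
First derivatives change by $O(1/k)$. In a chart, $\p_i\p_jf$ changes by
$W_{\theta\theta}\,\p_i\alpha\,\p_j\alpha\,\nu+O(1/k)$. Since
$H=g^{ij}\bar g(\p_i\p_jf,\nu)$, we get $H_k=\Theta(t,x,k\alpha(x))+O(1/k)$. The
limit follows from the Riemann--Lebesgue lemma, because $\alpha$ can be used as a
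coordinate away from finitely many points.

In general, $\Theta-H$ is the limit almost everywhere of a bounded sequence of such
smooth functions with mean zero in $\theta$. Take a diagonal sequence. \qed

\subsection{Lemma (monotone weight)}\label{mono}
{\em For a compact interval $I\subset(0,\infty)$ put
$$\Phi_I(\mu)=\inf_{\lambda\ge|\mu|}\ \max_{v\in I}\Phi(v,\lambda).$$
If the volumes along a path $f$ lie in the interior of $I$, then
$$\dist(f(0),f(1))\le\int_0^1\Big(\int_M\Phi_I(H)\,a^2\vol(g)\Big)^{1/2}dt.$$}

{\em Proof}. We may assume that $f$ is smooth. The function $\Phi_I$ is continuous
and nondecreasing in $|\mu|$. Given $\eta>0$, we can therefore choose a measurable
function $\lambda(t,x)\ge|H(t,x)|$ with finitely many values such that
$\max_{v\in I}\Phi(v,\lambda)\le\Phi_I(H)+\eta$. Let $\Theta$ take the values
$\pm\lambda$ in the proportions that give the mean $H$. Apply Lemma~\ref{corr} on
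a time interval $[s,s']$ with $G=a^2\max_{v\in I}\Phi(v,\mu)$. Evenness of $\Phi$
and the Cauchy--Schwarz inequality in $t$ yield
$$\dist(f(s),f(s'))^2\le(s'-s)\int_s^{s'}\!\!\int_M(\Phi_I(H)+\eta)\,a^2\vol(g)\,dt.$$
Let $\eta\to0$, take square roots, and sum over finer and finer partitions. \qed

\section{Thin sheets}\label{sheets}

In this section we advance the edge of a double layer in a flat model. The model is
scaled so that the two layers are at distance $2$. Constants $C$ depend only on $m$
and may change from line to line.

\subsection{Setting for thin sheets}\label{setting}
Let $\ell\ge16$ be a power of two and $Z_\ell=\R\times(\R/\ell\Z)^{m-1}$, with
coordinates $(x,y)$. Fix a smooth odd function $\sigma$ with $\sigma(s)=s$ for
$|s|\le\frac12$, $\sigma'>0$ on $(-1,1)$, and $\sigma=1$ on $[1,\infty)$. Put
$e(x)=\sigma(1-4x)$. The hypersurface $z^2=e(x)$ in $Z_\ell\times\R$ consists of the
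layers $z=\pm1$ over $x\le0$ and a cap joining them.

An \emph{extension} is a piecewise smooth path of smooth functions
$u^t:Z_\ell\to[-1,1]$ from $e(x)$ to $e(x-\ell)$ such that, at each time,
\begin{itemize}
\item $0$ is a regular value of $u^t$,
\item $u^t=1$ for $x\le-3$ and $u^t=-1$ for $x\ge\ell+3$,
\item $S_t=\{z^2=u^t\}$ has area at most $C\ell^m$ over $-3\le x\le\ell+3$.
\end{itemize}
The $S_t$ form an isotopy of embedded hypersurfaces inside the slab $|z|\le1$. For
any motion of hypersurfaces $S_t$ in $Z_\ell\times\R$ and a continuous
nondecreasing function $\Psi:[1,\infty)\to[0,\infty)$ we write
$$\cL_\Psi=\int\Big(\int_{S_t}\Psi(1+|L|)\,a^2\Big)^{1/2}dt.$$
Thus $\cL_1$ is the $L^2$-length. We call $u$ \emph{uniformly regular} if
$\|u\|_{C^2}\le C$ and $|u|+|du|\ge1/C$. In this case the gradient of $z^2-u$ is
bounded below on $S_t$. Hence $|L|\le C$, $|a|\le C|\p_tu|$, and the area over each
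unit cube is at most $C$.

\subsection{Expansions of cubical complexes}
A \emph{cell} of the unit grid is a product of factors $\{j\}$ or $[j,j+1]$ with
$j\in\Z$. A \emph{complex} is a set of cells that is closed under taking faces. An
\emph{expansion} of a complex adds two absent cells $(c,c')$, where $c'$ is a face
of $c$ of codimension one, such that the result is a complex. A \emph{round}
performs $r$ disjoint expansions of the same complex at once, and its \emph{price}
is $\sqrt r$. Prices of successive rounds are added.

\subsection{Lemma (parallel expansions)}\label{comb}
{\em In $Z_\ell$, the complex $\{x\le0\}$ can be expanded to $\{x\le\ell\}$ at a
price of at most $C\ell^{m/2}\omega_m(\ell)$.}

{\em Proof}. Let $Q=\prod_{i=1}^k[0,\ell_i]$ be a box whose sides $\ell_i\ge1$ are
powers of two. A cell of $Q$ is \emph{interior} if it is not contained in $\p Q$.
Let $T(Q)$ be the set of cells of $Q$ with at most one factor different from
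$[0,1]$. It consists of the corner cube $[0,1]^k$ and $k$ \emph{arms}, where the
$i$-th arm contains the cells whose $i$-th factor is the exceptional one. The same
terms are used for translates of boxes. Consider the following task.
\begin{quote}
$X(Q)$: Given a complex that contains $\p Q\setminus T(Q)$ and no interior cell of
$Q$, add exactly the interior cells outside $T(Q)$.
\end{quote}
Suppose that $X(Q)$ is done and that the far end of the $i$-th arm, with $i$-th
factor $\{\ell_i\}$, is present. Then we can \emph{close} this arm: its interior
cells are added by the expansions with $i$-th factors $([j,j+1],\{j\})$ for
$j=\ell_i-1,\dots,1$. Indeed, apart from the cell with factor $\{j+1\}$, all
further faces that are needed lie outside $T(Q)$. If all of $\p Q$ is present, we
can do $X(Q)$ and close all arms. This adds every interior cell except the corner
cube, and we call it task $Y(Q)$. A point counts as its own interior corner cube,
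and for it $Y$ is empty.

Let $p_k(\ell)$ be the maximum, over $k$-dimensional boxes with sides at most
$\ell$, of the least price of $X(Q)$. The task is empty if $k=1$ or all sides are
$1$, so $p_1(\ell)=p_k(1)=0$.

Let $k\ge2$ and, say, $\ell_1\ge2$. Cut $Q$ into a lower half $Q^-$ and an upper
half $Q^+$ by the wall $W=\{x_1=\ell_1/2\}$. Then $X(Q)$ is done in three steps.
\begin{enumerate}
\item Do $Y(W)$. This is possible because $\p W\subset\p Q\setminus T(Q)$. The only
cell of $W$ left out is the one in $T(Q)$.
\item Do $X(Q^-)$ and $X(Q^+)$ simultaneously. This is possible because
$T(Q)\cap Q^\pm\subset T(Q^\pm)$. The halves are translates of each other, so the
price is $\sqrt2$ times that of $X(Q^-)$.
\item Close the arms $i\ge2$ of $Q^+$. Their far ends lie in $\p Q\setminus T(Q)$.
\end{enumerate}
The interior cells still missing are precisely those in $T(Q)$. Halving each side
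of length $2\ell$ once, we obtain
$$p_k(2\ell)\le2^{k/2}p_k(\ell)+C\big(p_{k-1}(2\ell)+\ell\big).$$
Divide by $(2\ell)^{k/2}$ and sum over the powers of two. For $k=2$ this gives
$p_2(\ell)\le C\ell\log\ell$. For $k\ge3$ the error terms form a convergent series,
by induction on $k$, and so $p_k(\ell)\le C\ell^{k/2}$.

Now let $Q=[0,\ell]^k$ and $W=\{\ell\}\times[0,\ell]^{k-1}$. Suppose that the
missing cells of $Q$ are the interior cells of $Q$ and of $W$. Do $Y(W)$ and $X(Q)$,
and close the arms $i\ge2$ of $Q$. Then add the corner cube and the first arm by
the expansions with first factors $([j,j+1],\{j+1\})$, $j=0,\dots,\ell-1$. This
fills $Q$ at a price of at most $C\ell^{k/2}\omega_k(\ell)$.

Finally, sort the cells of $\{x\le\ell\}\setminus\{x\le0\}$ according to which of
their $y$-factors equal $\{0\}$. Each of the $2^{m-1}$ classes is the set of
interior cells of such a pair $Q,W$ with $k\le m$. Fill them in order of increasing
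$k$. \qed

\subsection{Lemma (extension with bounded curvature)}\label{ext1}
{\em There is an extension with $|L|\le C$ and
$\cL_1\le C\ell^{m/2}\omega_m(\ell)$.}

{\em Proof}. We smooth the complexes of Lemma~\ref{comb}, writing $x_1,\dots,x_m$
for the coordinates. The function $\beta(s)=\frac12(1+e(|s|))$ is smooth, and its
translates by $\frac12\Z$ sum to $1$. For a cell $c$ with center $q$ put
$\beta_c(x)=\prod_i\beta(x_i-q_i)$. Call $c$ \emph{active} at $x$ if $\beta_c(x)>0$.

Let $\zeta$ be a function on cells with $\zeta(c')\ge\zeta(c)$ whenever $c'$ is a
face of $c$, and let $u=\sum_c\zeta(c)\beta_c$. If $x_i\in\frac12\Z$, all active
cells have the same $i$-th factor. Otherwise they come in pairs $(c,c')$ that differ
only in the $i$-th factor, with $c'$ a face of $c$. Up to a common sign, $\p_iu$ is
then a combination of the numbers $\zeta(c')-\zeta(c)\ge0$ with positive
coefficients. Therefore
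\begin{equation}\label{active}
\p_iu(x)=0\ \Longrightarrow\
\text{on the active cells, $\zeta$ is independent of the $i$-th factor.}
\end{equation}
In particular, at a critical point $x$ all active cells have $\zeta=u(x)$.

To a complex $K$ we assign the function $u_K$ obtained from $\zeta=1$ on $K$ and
$\zeta=-1$ elsewhere. It has $0$ as a regular value. The first and last complex of
Lemma~\ref{comb} give $e(x_1)$ and $e(x_1-\ell)$.

For an expansion $(c,c')$ let $\zeta(c)=\zeta(c')=\tau$ run from $-1$ to $1$. Use
local coordinates in which $c$ has center $0$ and $c'$ has center
$(\frac12,0,\dots,0)$. The function $u$ changes only in
$$\Omega=\{-\tfrac12<x_1<1,\ |x_i|<\tfrac12\text{ for }i\ge2\},$$
which is the set where $c$ or $c'$ is active. By \eqref{active}, $u$ and $du$
vanish together only for $\tau=0$ and on the segment $\Sigma$ between the two
centers. We remove these points by a perturbation.

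Let $|\tau|<1$ and $x\in\Omega$. If $x_i\ne0$ for some $i\ge2$, then $\p_iu\ne0$ by
\eqref{active}, since an active cell with value $\tau$ is paired with one with value
$\pm1$. On the $x_1$-axis we have $\p_1u\le0$, because the cells with centers
$-\frac12,0,\frac12,1$ carry the values $1,\tau,\tau,-1$. Take a cutoff function
$\chi(\tau,x)$ with compact support in $(-1,1)\times\Omega$ that equals $1$ on a
neighborhood of $\{0\}\times\Sigma$, and replace $u$ by $u-\eta x_1\chi$ with
$\eta>0$. In that neighborhood the new function has no critical points in $x$.
Outside it, $0$ remains a regular value for small $\eta$, by compactness. The values
stay in $[-1,1]$ since $|u|<1$ on the support of $\chi$.

Up to translation, only finitely many configurations occur near an expansion. So
all these paths can be chosen uniformly regular and with $|\p_\tau u|\le C$. A round
of $r$ expansions splits into at most $C$ groups, in each of which the sets $\Omega$
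are disjoint. Performing each group simultaneously, we realize the round with
$\cL_1\le C\sqrt r$. \qed

\smallskip
For $m=2$ this construction loses a logarithm. The next one avoids the loss by
allowing large curvature on a small set.

\subsection{Lemma (extension for surfaces)}\label{ext2}
{\em Let $m=2$ and $A>0$. Assume that $\Psi(\kappa)\le A\kappa^2$ for $\kappa\ge1$
and $\liminf_{\kappa\to\infty}\Psi(\kappa)/\kappa^2=0$. Then for every $R\ge1$ there
is an extension with
$$\cL_\Psi^2\le C\ell^2\big(AR^{-1/2}+\Psi(CR)\big).$$}

{\em Proof}. The nondecreasing function $h_0(x)=(x-\ell)_+^2-(-x)_+^2$ satisfies
$|h_0''|\le2$ and $4|h_0|=(h_0')^2$. For $0<\gamma<1/(100\ell)$, mollify it at
scale $\gamma$ and add $\gamma x$. The resulting smooth function $h$ has
$h'\ge\gamma$ and $|h''|\le2$. On $[-3,\ell+3]$ it satisfies
$$|h-h_0|\le\tfrac1{10},\qquad h'\le C,\qquad|h|\le(h')^2+C\gamma\ell.$$
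The main part of the extension is
$$u^t(x,y)=\sigma\big(t-\sin^2(\pi y)-h(x)\big),\qquad-2\le t\le3.$$
Since $h'>0$, the value $0$ is regular. Also $u^t=1$ for $x\le-3$ and $u^t=-1$ for
$x\ge\ell+3$.

{\em The two ends.} Join $e(x)$ to $u^{-2}$ by interpolating the arguments of
$\sigma$ linearly, with weight $1-\tau$ on $1-4x$. The interpolated argument has
$x$-derivative $-4(1-\tau)-\tau h'$. This is bounded away from zero if $\tau\le0.95$
or $x\le-1$. In the remaining case the argument is less than $-\frac12$. So this
path is uniformly regular, and it moves only over $|x|\le3$. Join $e(x-\ell)$ to
$u^3$ in the same way. Here the argument exceeds $\frac12$ if $\tau\ge0.95$ and
$x\le\ell+1$. Both pieces have $\cL_\Psi^2\le C\ell\,\Psi(C)$.

{\em The part $z^2\ge\frac12$ of $S_t$.} It consists of graphs with bounded slope,
curvature, and velocity. Its area over $-3\le x\le\ell+3$ is at most $C\ell^2$, and
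it contributes at most $C\ell\,\Psi(C)^{1/2}$ to $\cL_\Psi$.

{\em The part $z^2<\frac12$ of $S_t$.} It is the level set $\{U=t\}$ of
$$U=z^2+\sin^2(\pi y)+h(x)\quad\text{on}\quad
\Omega=\{-3\le x\le\ell+3,\ z^2<\tfrac12\}.$$
Coordinate lines in the directions $x,y,z$ meet it at most $1$, $2\ell$, and $2$
times, respectively. Hence its area is at most $C\ell^2$. Let $\rho=|dU|$, and let
$r$ be the distance from $(y,z)$ to $\frac12\Z\times\{0\}$. Then
$$(r+\gamma)/C\le\rho\le C,\qquad|a|=1/\rho,\qquad1+|L|\le C/\rho.$$
Let $D(t)$ be the distance from $t$ to $\{0,1\}$. We have
$D(U)\le|h|+Cr^2\le C_1(\rho^2+\gamma\ell)$ for a constant $C_1$. Put
$J=\{t:D(t)\le2C_1\gamma\ell\}$.

For $t\notin J$ we get $D(t)\le C\rho^2$ on $\{U=t\}$. By the Cauchy--Schwarz
inequality and the coarea formula, the square of the contribution of these times to
$\cL_\Psi$ is at most
\begin{align*}
&\int_{-2}^3D(t)^{-3/4}dt\cdot
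\int_{[-2,3]\setminus J}D(t)^{3/4}\int_{\{U=t\}}\Psi(C/\rho)\,\rho^{-2}\,dt
\le C\int_\Omega\rho^{1/2}\,\Psi(C/\rho)\\
&\qquad\le CA\int_{\Omega\cap\{r<1/R\}}r^{-3/2}+C\ell^2\,\Psi(CR)
\le C\ell^2\big(AR^{-1/2}+\Psi(CR)\big).
\end{align*}
In the same way, the square of the contribution of $J$ is at most
\begin{align*}
|J|\int_\Omega\frac{\Psi(C/\rho)}\rho
&\le C\ell^3\gamma\int_0^1\Psi\Big(\frac C{r+\gamma}\Big)dr\\
&\le C\ell^3\int_1^\infty\min\big\{CAs^{-2},\ \gamma^2\Psi(C/\gamma)\big\}\,ds,
\end{align*}
where $r+\gamma=\gamma s$. By assumption, $\gamma^2\Psi(C/\gamma)\to0$ along some
sequence $\gamma\to0$. With $\ell$ fixed, dominated convergence makes the last
expression as small as we please. \qed

\section{Upper bounds for geodesic distance}\label{upper}

We now use thin sheets to fold a hypersurface. The results are in
sections~\ref{reverse} and~\ref{main}.

\subsection{Patches}\label{patches}
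A \emph{patch} is a set $P=p([0,1]\times(\R/\Z)^{m-1})$, where $p$ is an embedding
of $[-1,2]\times(\R/\Z)^{m-1}$ into $M$. Such sets exist in $\R^m$, because the
$(m-1)$-torus embeds there. The translates of one of them by a fine lattice cover
$\R^m$ with their interiors, with bounded multiplicity. Shrink this covering and
transfer it to $M$ by a finite atlas. We obtain finite coverings of $M$ by the
interiors of arbitrarily small patches, with the multiplicity of the patches bounded
by a constant $C_0$ depending only on $M$. Given an immersion, we write
$|P|=\int_P\vol(g)$.

\subsection{Lemma (folding)}\label{fold}
{\em Let $\Phi$ be soft. Fix an immersion $f$, a patch $P$, and an integer $N\ge1$.
Let $u,b\in C^\infty(M)$, where $b\ge0$ is supported in the interior of $P$, and put
$f_s=f+(u+sb)\nu$. Then, as $u$ and $b$ tend to $0$ in $C^2$,
$$\dist(f_0,f_1)^2\le\frac{1+o(1)}N\int_P\Phi\big(\Vol(f)+2N|P|,H\big)\,b^2\vol(g).$$}

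{\em Proof}. Fix small $u$ and $b$. In this proof constants may depend on all data
except $\ell$. For $0\le s\le1$ we map the model to $\R^n$ by
$$\Xi_s(x,y,z)=f_s(q)+\frac z\ell\,\nu(q),\qquad q=p(x/\ell,y/\ell).$$
We use this for $-\ell\le x\le2\ell$ and bounded $z$. For large $\ell$ the maps
$\Xi_s$ agree at bounded distance from $x=0$ and from $x=\ell$, because $b$
vanishes there. All hypersurfaces below are images, under
$(q,z)\mapsto f(q)+z\nu(q)$, of embedded hypersurfaces near $M\times\{0\}$. So they
are immersed, and they are embedded if $f$ is.

{\em The profile.} Let $\Gamma$ be the following embedded curve in the
$(x,z)$-plane. It has horizontal layers $z=0,2,\dots,4N$ over $|x|\le5$. For
$1\le k\le N$,
\begin{itemize}
\item the $k$-th right cap $(z-4k+1)^2=e(x-5)$ joins the layers $4k-2$ and $4k$,
\item the $k$-th left cap $(z-4k+3)^2=e(-x-5)$ joins the layers $4k-4$ and $4k-2$.
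\end{itemize}
The bottom layer continues to $x=+\infty$. The top layer continues to the left,
descends to the $x$-axis along a ramp that is a graph over $[-11,-10]$, and follows
the axis to $-\infty$. The zigzag $\Gamma$ arises from the axis by a compactly
supported isotopy of the plane, which we fix. We also write $\Gamma$ for its product
with $(\R/\ell\Z)^{m-1}$.

{\em The path.} We go from $f_0$ to $f_1$ in five steps.
\begin{enumerate}
\item Create $\Gamma$ by the fixed isotopy, using $\Xi_0$.
\item For each $k$, advance the $k$-th right cap by $\ell$, using an extension and
the map $\Xi_{(k-1)/N}$. Since $b\ge0$, the slabs in which this happens are disjoint
from each other and from the bottom layer.
\item For all $k$ simultaneously, move the layer $z=4k$ through its images under
$\Xi_{(k-1+\tau)/N}$, $0\le\tau\le1$. For $k<N$ it stays below the next layer, which
is $\Xi_{k/N}(\{z=4k+2\})$. The caps do not move.
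\item Now the layers $4k-4$ and $4k-2$ are both placed by $\Xi_{(k-1)/N}$. Using
this map, retract the $k$-th left cap by $\ell$ to the right. This is a reflected
extension run backwards, and it takes place over $-8\le x\le\ell-2$.
\item Only the top layer is left over the support of $b$, and it is placed by
$\Xi_1$. Using $\Xi_1$, replace the ramp by its translate by $\ell$, interpolating
linearly between the two graphs. The result is a translate of $\Gamma$. Undo it by
the fixed isotopy.
\end{enumerate}

{\em The length of step 3.} There are $N$ moving layers, each with $|a|\le b/N$.
The caps and the ramp have area $O(1/\ell)$. Let first $\ell\to\infty$ and then
$u,b\to0$ in $C^2$. The total volume tends to $\Vol(f)+2N|P|$, and the mean curvature
and volume density of each layer tend uniformly to those of $f$. So the limit as
$\ell\to\infty$ of the squared length of step 3 obeys the asserted bound.

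{\em The other steps.} Let $\varepsilon_\ell$ be the sum of the distances between
the initial and final shapes of steps 1, 2, 4, and 5. It remains to show that
$\liminf_{\ell\to\infty}\varepsilon_\ell=0$.

The map $\Xi_s$ is the dilation by $1/\ell$ followed by a local diffeomorphism that
does not depend on $\ell$. It multiplies areas by at most $C\ell^{-m}$ and normal
velocities by at most $C/\ell$. The mean curvature of the image is at most
$C\ell(1+|L|)$ in absolute value, where $L$ refers to the model. In particular, all
volumes lie in the interior of a compact interval $I\subset(0,\infty)$ independent
of $\ell$. Lemma~\ref{mono} gives
$$\varepsilon_\ell\le C\ell^{-m/2}\sum\cL_{\Psi_\ell},\qquad
\Psi_\ell(\kappa)=\ell^{-2}\,\Phi_I(C\ell\kappa),$$
where the sum runs over the motions in the model. In steps 1 and 5 we have
$|L|\le C$ and $\cL_1\le C\ell^{m/2}$. We treat the three cases of
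section~\ref{soft} in turn.

(a) Take the extensions from Lemma~\ref{ext1}. Then
$$\varepsilon_\ell^2\le C\,\omega_m(\ell)^2\,\ell^{-2}\,\Phi_I(C_2\ell)$$
with a constant $C_2\ge1$. Let $\lambda_j\to\infty$ realize the lower limit in (a),
and let $\ell_j$ be the largest power of two with $C_2\ell_j\le\lambda_j$. Then
$\Phi_I(C_2\ell_j)\le C\Phi(1,\lambda_j)$, and so $\varepsilon_{\ell_j}\to0$.

(b) By (b) and \eqref{sub}, the function $\Psi_\ell$ satisfies the hypotheses of
Lemma~\ref{ext2} with $A$ independent of $\ell$. Thus
$\varepsilon_\ell^2\le C(AR^{-1/2}+\Psi_\ell(CR))$ for every $R\ge1$, with $C$
independent of $R$. Choose $\lambda_j\to\infty$ with
$\Phi(1,\lambda_j)/\lambda_j^2\to0$. Then choose powers of two $\ell_j\to\infty$
with $\ell_j/\lambda_j\to0$ and $\Phi(1,\lambda_j)/\ell_j^2\to0$. For fixed $R$ and
large $j$ we have $\Psi_{\ell_j}(CR)\le C\Phi(1,\lambda_j)/\ell_j^2$. Let
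$j\to\infty$ and then $R\to\infty$.

(c) Take the extensions from Lemma~\ref{ext1}, and define $\ell=\ell_j$ from
$\lambda_j$ as in (a). In $\R^2$, the four steps have $L^2$-length at most
$C\lambda_j^{-1/2}$, and $|H|\le\lambda_j$ on their moving parts. For large $j$
their volumes are less than $v_j$. Choose $I_j=[v_j-\eta,v_j+\eta]$ so short that
$\Phi_{I_j}(\lambda_j)\le2\Phi(v_j,\lambda_j)$. Cut the steps into finitely many
pieces, along each of which the volume varies by less than $\eta$.

Before each piece we raise the volume to $v_j$ by a wrinkle, and after the piece we
remove the wrinkle. For this take an arc of $M$ outside the image of $p$, with
coordinate $\theta$ and a bump function $\chi$. Add
$\tau k^{-1}\chi(\theta)\sin(k\theta)$ to $u$, for $0\le\tau\le T$. If $T$ is large,
the volume reaches $v_j$ for every large $k$, and we stop when it does. During this
motion $|H|\le C_Tk$ and $|a|\le C/k$ on the arc, and the volumes lie in the interior
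of a compact interval $I'$ independent of $k$. By Lemma~\ref{mono}, the squared
distance covered is at most $C_Tk^{-2}\Phi_{I'}(C_Tk)$. The same holds for the
removal. By \eqref{sub}, this is arbitrarily small for suitable $k$.

With the wrinkle in place, the volumes along each piece lie in the interior of
$I_j$. Lemma~\ref{mono} now gives
$\varepsilon_{\ell_j}^2\le C\Phi(v_j,\lambda_j)/\lambda_j\to0$. \qed

\subsection{Theorem (reverse area swept out bound)}\label{reverse}
{\em Let $\Phi$ be soft. Let $f$ be a path with $\Vol(f(t))\le V$ for all $t$. Then
for all $w>V$ and all $\mu\in\R$,
$$\boxed{\ \dist(f(0),f(1))\le C_M\sqrt{\frac{\Phi(w,\mu)}{w-V}}\ \Sw(f),\ }$$
where $C_M$ depends only on $M$.}

{\em Proof}. We may assume that $f$ is smooth. We first show that
\begin{equation}\label{l1}
\dist(f(0),f(1))\le\frac{C_M}{\sqrt{w-V}}
\int_0^1\!\!\int_M\sqrt{\Phi(w,H)}\,|a|\vol(g)\,dt.
\end{equation}
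Fix $t<1$, and let $g,\nu,H,a$ refer to this time. For small $\tau>0$, the immersion
$f(t+\tau)$ is a reparametrization of $f(t)+u\nu$ with $u=\tau a+O(\tau^2)$ in
$C^2$. Take a covering by patches $P_i$ as in section~\ref{patches} and a partition
of unity $\chi_i$ subordinate to their interiors. Put
$$N_i=\Big\lceil\frac{w-\Vol(f(t))}{2|P_i|}\Big\rceil,\qquad
w_i=\Vol(f(t))+2N_i|P_i|\in\big[w,w+2|P_i|\big].$$
We pass through the graphs of $u_i=(\chi_1+\dots+\chi_i)u$, where $u_0=0$. The
function $u_{i-1}+\chi_i\sup_{P_i}|u|$ lies above both $u_{i-1}$ and $u_i$. The
differences are supported in the interior of $P_i$ and are at most $\sup_{P_i}|u|$
and $2\sup_{P_i}|u|$, respectively. Two applications of Lemma~\ref{fold} for each $i$
give
$$\limsup_{\tau\to0}\frac{\dist(f(t),f(t+\tau))}\tau
\le\frac{3\sqrt2}{\sqrt{w-V}}\sum_i|P_i|\ \sup_{P_i}|a|\ \sup_{P_i}\sqrt{\Phi(w_i,H)}.$$
As the patches shrink, the upper limit of the sum is at most
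$C_0\int_M\sqrt{\Phi(w,H)}\,|a|\vol(g)$. Since $t\mapsto\dist(f(0),f(t))$ is
Lipschitz, \eqref{l1} follows with $C_M=3\sqrt2\,C_0$.

Now let $\lambda$ be large. Let $\Theta(t,x,\cdot)$ take the values $\mu$ and
$\lambda\on{sign}(H-\mu)$ in the proportions that give the mean $H$. The proportion
of the second value is $O(1/\lambda)$. Apply \eqref{l1} to the paths $f_k$ of
Lemma~\ref{corr} with $G=|a|\sqrt{\Phi(w,\cdot)}$. Their volumes are at most
$V+o(1)$. In the limit we get
$$\dist(f(0),f(1))\le\frac{C_M}{\sqrt{w-V}}
\Big(\sqrt{\Phi(w,\mu)}+O\big(\lambda^{-1}\sqrt{\Phi(w,\lambda)}\big)\Big)\Sw(f).$$
By \eqref{sub}, the error term tends to zero along a sequence $\lambda\to\infty$.
\qed

\subsection{Theorem (dichotomy for geodesic distance)}\label{main}
{\em Let $\Phi$ be admissible. For $n\ge4$ nothing further is assumed.
\begin{itemize}
\item For $n=3$ assume that $\Phi(1,\mu)=O(\mu^2)$ as $\mu\to\infty$, or that
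$$\liminf_{\mu\to\infty}\Phi(1,\mu)(\log\mu)^2/\mu^2=0.$$
\item For $n=2$ assume that $\Phi$ is bounded away from zero on
$[1,\infty)\times[-R,R]$ for every $R$, or that
$\liminf_{\mu\to\infty}\Phi(1,\mu)/\mu=0$.
\end{itemize}
Then geodesic distance separates the points of $B_e$ if and only if \eqref{I},
\eqref{II}, or \eqref{III} holds. Otherwise it vanishes identically on every path
component of $B_e$ and of $B_i$.}

{\em Proof}. Sufficiency is Theorem~\ref{positive}. Suppose that all three
conditions fail. Then $\Phi$ is soft. This is immediate except under the first
assumption for $n=2$. In that case the failure of \eqref{III} gives $v_j\ge1$ and
$\lambda_j\ge0$ with $\Phi(v_j,\lambda_j)/(1+\lambda_j)\to0$, and the assumption
forces $\lambda_j\to\infty$. If $v_j$ has a bounded subsequence, then (a) holds by
admissibility. Otherwise (c) holds.

Let $f$ be any path and $V$ its maximal volume. Since \eqref{II} fails, there are
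$w_j\ge1$ and $\mu_j$ with $\Phi(w_j,\mu_j)/w_j\to0$. If $w_j\to\infty$, apply
Theorem~\ref{reverse} with $(w,\mu)=(w_j,\mu_j)$. If $w_j$ has a bounded
subsequence, then $\Phi(V+1,\mu_j)\to0$ along it by admissibility, and we take
$(w,\mu)=(V+1,\mu_j)$. In both cases $\dist(f(0),f(1))=0$. \qed

\section{Special cases}\label{special}

In sections \ref{sp1}--\ref{sp3}, the distance vanishes on all path components
whenever it fails to separate the points of $B_e$.

\subsection{Curvature weighted metrics}\label{sp1}
Let $\Phi=\Phi(\mu)$ be any continuous positive even function. The distance
separates points if and only if, for some $c>0$,
$$\boxed{\ \Phi(\mu)\ge c\big(1+|\mu|^{\min(n-1,2)}\big).\ }$$
For $n=3$ the necessity is proved under the side condition of Theorem~\ref{main}.
In every dimension $n\ge3$ it follows that the $G^A$-metric of Michor and Mumford is
minimal: a weight $\Phi(\mu)\le1+A\mu^2$ that separates points is comparable to
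$1+\mu^2$. For instance, $1+\mu^2/\log\log(10+\mu^2)$ has vanishing distance.

\subsection{Conformal metrics}
Let $\Phi=\Phi(v)$. In every dimension, the distance separates points if and only
if $\liminf_{v\to\infty}\Phi(v)/v>0$. For $\Phi=v$, Lemma~\ref{swept} and
Theorem~\ref{reverse} with $w\to\infty$ give
$$\inf_f\Sw(f)\le\dist\le C_M\inf_f\Sw(f).$$
For plane curves, Shah \cite{Shah} proved that the left inequality is an equality.
The two bounds also hold for $\Phi=v+B(v)|\mu|^p$ with $0<p<\min(n-1,2)$ and any
continuous $B>0$.

\subsection{Mixed power weights}\label{sp3}
Let $\Phi=v^k+v^l|\mu|^p$ with $k\ge0$, $l\in\R$, and $p>0$. For $p\ge1$, the
infimum of $\Phi/|\mu|$ over $\mu\ne0$ is a positive multiple of
$v^{(l+(p-1)k)/p}$. For $p<1$ it is zero. So the distance separates points if and
only if
$$\boxed{\ p\ge2,\quad\text{or}\quad k\ge1,\quad\text{or}\quad
n=2,\ p\ge1,\ l+(p-1)k\ge0.\ }$$

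\subsection{The side condition for curves}
Let $n=2$ and $\Phi=v^{-1}+|\mu|$. This weight is admissible and satisfies none of
\eqref{I}--\eqref{III}. Consider the support function
$h(t,\xi)=\max_x\bar g(f(t,x),\xi)$ for $\xi\in S^1$. At a maximum point
$\nu=\pm\xi$, and $|\p_th|=|a|$ wherever the derivative exists. The area formula for
$\pm\nu$ gives
$$\int_{S^1}|\p_th|^2d\xi\le2\int_M|H|\,a^2\vol(g).$$
So curves with different convex hulls have positive distance. Hence the side
condition for $n=2$ cannot be omitted from Theorem~\ref{main}.

\end{document}
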